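\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}

\title{Block gluing without periodic points in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $d\geq 3$ we construct a nonempty block gluing $\Z^d$ shift of finite
type in which no point has two independent periods. So block gluing, which forces
periodic points in dimension two, already fails to do so in dimension three. The
construction uses expanding tilesets with parameter tapes, as in Westrick \cite{westrick}. With the same
tools we show that every nonnegative real computable in subexponential time is the
entropy of a block gluing $\Z^2$ shift of finite type.
\end{abstract}

\maketitle

The classical aperiodic shifts of finite type (SFTs) of \cite{berger, robinson}
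are rigid, in that a pattern in one place restricts what can occur a long way off.
It is natural to ask how much of this rigidity is needed. The usual way to rule it
out is to impose a gluing property. Other terminology is explained in Section
\ref{sec:prelim}.

\begin{defn}
A subshift $X\subseteq\Sigma^{\Z^d}$ is \emph{block gluing} with gap $g$ if for
all $x,y\in X$ and all boxes $B,B'$ at distance greater than $g$, some point of
$X$ agrees with $x$ on $B$ and with $y$ on $B'$.
\end{defn}

This notion is due to Boyle, Pavlov and Schraudner \cite{bps}. If $B$ and $B'$ are
allowed to be arbitrary sets, one obtains strong irreducibility. In two dimensions
a pigeonhole argument shows that the periodic points of a block gluing SFT are
dense \cite{lightwood, bps}. That argument does not extend to $d\geq 3$, where it
has been an open problem whether a nonempty block gluing SFT must have any periodic
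point; see \cite{bps, ps, hoch}. The closest published results each give up a
hypothesis. Gangloff and Sablik \cite{gs} built aperiodic $\Z^2$ SFTs in which
$n\times n$ blocks can be glued across a gap of $O(n)$. Hochman \cite{hoch} built
a strongly irreducible $\Z^2$ subshift with no periodic points, which is not of
finite type. Our main theorem settles the problem in all remaining dimensions.

\begin{thm}\label{thm:1}
For every $d\geq 3$ there is a nonempty $\Z^d$ SFT which is block gluing with gap
$1$, and in which no point has two linearly independent periods. In particular it
has no periodic points.
\end{thm}

One period cannot be avoided. In any nonempty block gluing SFT, compactness lets us
glue a thick slab to a translate of itself, and the slab and the filling can then
be repeated.

To see where the difficulty lies, consider the following attempt in $\Z^3$.
\begin{enumerate}
\item Take an aperiodic SFT, and allow flat walls across which its rules are not
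enforced. A wall may end only by running into another wall.
\item Glue two patterns by putting a new wall between them.
\item Decorate the walls with an aperiodic tiling of their own.
\end{enumerate}
The result is block gluing, but it has periodic points, because small walls can
hold each other up. The culprit is the \emph{pinwheel}, a cycle of four walls in
which each ends on the next. Gluing never creates a pinwheel, so we look for rules
which forbid them and which a new wall can always satisfy. If a pinwheel comes to
an end in the third direction, the wall on which it ends sees all of it and can
reject it. The hard case is a pinwheel made of four infinitely long strips. In
dimension three, such strips have no room to be aperiodic by themselves.

We would like to catch such a pinwheel by sending a bit around it and negating the
bit once on the way. But any number of walls may end on a given wall. That wall
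cannot tell which of them will close up a pinwheel, and it has only boundedly many
bits per row in which to forward their messages. Westrick \cite{westrick} met a
similar shortage in proving that seas of squares are sofic: a macrotile there has
more to say than any one of its children can carry. Her solution is a plaid, in
which each piece of information gets its own periodic family of stripes. There is
one layer of stripes for each scale, and stripes which need to communicate are sure
to meet. Our solution resembles hers. Each incoming wall gets its own periodic family
of rows, and the four families around a pinwheel meet by the Chinese remainder
theorem. One difference is that any wall may be cut down by a later gluing, so the
plaid has to work in every strip, however narrow and wherever it is cut.

Walls also give information about entropy in the plane. Hochman and Meyerovitch
\cite{hm} showed that the entropies of multidimensional SFTs are the nonnegative
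right-r.e.\ numbers, using SFTs which are far from mixing. Pavlov and Schraudner
\cite{ps} showed that the entropy of a block gluing $\Z^2$ SFT can be approximated
within $\epsilon$ in time $2^{O(1/\epsilon^2)}$. They also realized a large class
of computable numbers as entropies of block gluing SFTs, but their method needs
$d\geq 3$. The following applies in the plane, and covers for example $1$, $\pi$
and all positive algebraic numbers.

\begin{thm}\label{thm:2}
Suppose $h\geq 0$ can be approximated within $2^{-n}$ in time $2^{o(n)}$. Then for
every $d\geq 2$, there is a block gluing $\Z^d$ SFT with entropy $h$.
\end{thm}

Theorem \ref{thm:2} is not a characterization of these entropies. We also do not
settle whether a strongly irreducible SFT must have a periodic point when $d\geq3$.

In Section \ref{sec:expanding} we state the form of the expanding tileset
construction that we need, and in Section \ref{sec:plaid} we use it to build the
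plaid. Section \ref{sec:walls} describes walls and pinwheels. Section
\ref{sec:rules} lists the rules of the SFT and proves Theorem \ref{thm:1}.
Finally, Section \ref{sec:entropy} proves Theorem \ref{thm:2}.

\section{Preliminaries}\label{sec:prelim}

Elements of $\Z^d$ are called \emph{cells}, the standard basis is $e_1,\dots,e_d$,
and distances are measured in the maximum norm. A \emph{box} is a product of $d$
finite intervals. For a finite alphabet $\Sigma$, a \emph{subshift} is a closed,
translation invariant subset of $\Sigma^{\Z^d}$. It is an \emph{SFT} if it can be
defined by finitely many forbidden finite patterns, which we present as local
rules. A \emph{period} of a point $x$ is a nonzero $v\in\Z^d$ with $x(u+v)=x(u)$
for all $u$. A point is \emph{periodic} if it has $d$ independent periods. The
\emph{entropy} of $X$ is the limit of $n^{-d}$ times the natural logarithm of the
number of patterns which appear in $X$ on a cube of side $n$.

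Two boxes at distance greater than $g$ are separated by $g$ consecutive coordinate
hyperplanes. So to prove block gluing with gap $g$, it is enough to show that the
half-spaces on the two sides of any such slab can be filled from any two points of
$X$.

A \emph{tileset} is a finite set of square tiles with colored sides. A
\emph{tiling} of a finite or infinite rectangle puts a tile on each of its cells so
that colors match on all interior edges. We never assume that a tiling of a
rectangle extends to the plane.

For each $m\geq 2$, fix a nonempty $\Z^m$ SFT $A_m$ whose rules involve only
adjacent cells, and in which no point has a period. For $m=2$ we take Robinson's
tileset \cite{robinson}. For larger $m$ we superimpose, for each $i<m$, a Robinson
tiling in the directions $e_i,e_{i+1}$ which is constant in the other directions.

\section{Expanding tilesets on rectangles}\label{sec:expanding}

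We use the construction of Durand, Romashchenko and Shen \cite{drs}, with parameter
tapes as in \cite{westrick}. A much more general version for tilings of the whole
space is given in \cite{cgpv}. Here we need to know what happens in a bounded
region, so we state what we use.

Fix an integer $p\geq 2$ and let $N_k=p^{\lceil (5/4)^k\rceil}$. Given a starting
level $k_0$, let $L_{k_0}=1$ and $L_{k+1}=N_kL_k$. Then $N_{k+1}\leq N_k^2$ and
$L_k\leq N_k^6$, while $L_k\geq N_k^3$ for all large $k$. We consider nested square
grids, in which a \emph{block} of level $k\geq k_0$ has side $L_k$. A block of level
$k+1$ is the \emph{parent} of the $N_k\times N_k$ \emph{children} into which it is
divided. Blocks of level $k_0$ are called \emph{pixels}. A block is \emph{complete}
in a rectangle if it is contained in that rectangle.

A \emph{record system} specifies, for all $k_0\leq k$, a set of level $k$
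\emph{records}, which are strings of length $O(\log N_k)$. Each record determines a
position in $\{0,\dots,N_k-1\}^2$ and four \emph{side labels}. The system also says
which level $k$ records are allowed as children of each level $k+1$ record. All of
this must be computable in time $N_k^{o(1)}$, uniformly in $k_0$. An assignment of
records to some blocks is \emph{consistent} if
\begin{itemize}
\item each record gives the position of its block within the parent,
\item adjacent blocks of the same level have equal labels on their common side, and
\item the record of each child is allowed by the record of its parent, whenever
both have records.
\end{itemize}

\begin{lemma}\label{lem:expanding}
Given a record system, for every sufficiently large $k_0$ there is a tileset $T$,
each tile of which carries a level $k_0$ record, such that:
\begin{enumerate}[label=(\alph*)]
\item For each $T$-tiling of a rectangle, nested grids can be placed so that the
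records of the pixels extend to a consistent assignment on all complete blocks.
\item If for every $k$ the blocks inside one level $k$ block have a consistent
assignment, then $T$ tiles the plane.
\item If the side labels are constant and each record determines the records of its
children, then only $N_k^{O(1)}$ tilings of a complete level $k$ block occur in (a).
\end{enumerate}
\end{lemma}

\begin{proof}
We define tilesets $T_k$ for $k\geq k_0$ and take $T=T_{k_0}$. A tile of $T_k$ has
four colors and a parameter $(k_0,k,r,r')$, where $r$ is a level $k$ record and $r'$
is a level $k+1$ record which allows $r$ as a child.

As in \cite{drs, westrick}, each color has a location part, a machine part and a
wire part. The location parts display the position given by $r$, and force the
tiles to assemble into $N_k\times N_k$ macrotiles. In a square of side
$\lfloor N_k/2\rfloor$ inside each macrotile, the machine parts display an accepting
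computation of a deterministic universal machine, run on a fixed program. The wire
parts carry four macrocolors between the sides of the macrotile and the input tape.
The rest of the input is a parameter for the macrotile. Unused parts are blank.

We add to each color the corresponding side label of $r$. On sides interior to the
macrotile, we also add a copy of $r'$. The tiles which sit on the first three
entries of the macrotile's parameter check the symbols there against $k_0$, $k+1$
and $r'$. The program checks that its input is a tile of $T_{k+1}$.

The tiles of $T_k$ are strings of length $O(\log N_k)$, and given the program they
can be recognized in time $N_k^{o(1)}$. By the recursion theorem, there is a program
which recognizes the tilesets built from that same program, with polynomial
overhead. Since $N_{k+1}\leq N_k^2$, the wires and the computation fit in the
macrotile for all $k\geq k_0$, provided $k_0$ is large.

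In a rectangle tiled by $T_k$, the location parts determine a grid of macrotiles.
Those contained in the rectangle form a smaller rectangle, possibly empty. Each of
them has a tile of $T_{k+1}$ on its tape, and these tiles match. All children of
such a macrotile hold the same $r'$, which is the record of the macrotile. Induction
gives (a).

Conversely, a tile of $T_{k+1}$, together with consistent records for its children,
determines exactly one macrotile. Two such macrotiles fit together if the tiles
match and the side labels of the children match. Under the hypotheses of (c), a
complete level $k$ block is therefore determined by one tile of $T_k$, which proves
(c). For (b), take a consistent assignment inside a level $k+1$ block, and choose a
child at a position where the machine and wire parts are blank. This child yields a
tile of $T_k$, which expands to a $T$-tiling of a square of side $L_k$. Now apply
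compactness.
\end{proof}

\section{The plaid}\label{sec:plaid}

Think of each row of a wall as a wire which carries a bit from left to right. At
certain places, called \emph{taps}, the wire drops its bit and takes one from the
wall which comes in at that column, if there is one. The next proposition says that
in any strip, the first column has a periodic family of wires all to itself. Since
every substrip is again a strip, the same then holds for every column, from that
column onward.

\begin{prop}\label{prop:plaid}
For each $p\geq 2$ there is a tileset $\Theta_p$ which tiles the plane, and some of
whose tiles are called taps, with the following property. For every $w\geq 1$ and
every $\Theta_p$-tiling of $\{0,\dots,w-1\}\times\Z$, there is a residue class
modulo a power of $p$ such that each row in this class has a tap in column $0$ and
no other tap.
\end{prop}

The plaid has one layer for each level. The rows of a layer have evenly spaced taps,
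which advance by one column from each row of the layer to the next. The point needing
care is that the relevant tap may lie in a block which has been cut by the edge of
the strip. So we make each block vouch for pixels well outside itself.

\begin{proof}
Let $R_k=2L_{k+1}$ and $P_k=p^3L_{k+1}$, so that $P_k>2R_k$. A level $k$ record
consists of a position, a \emph{counter} $a\in\Z/P_k\Z$, and a set
$V\subseteq[-R_k,R_k]$ of at most one integer. If the lower left pixel of the block
is $(x,z)$, we read $V$ as a \emph{claim}: for $|t|\leq R_k$, the pixel $(x+t,z)$ is
a tap if and only if $t\in V$. The rules are as follows.
\begin{enumerate}[label=(\roman*)]
\item The right neighbor of a block has counter $a+L_k$. The upper neighbor has
counter $a+1$ if the block is in the top row of its parent, and $a$ otherwise.
\item Horizontal neighbors agree about all pixels covered by both of their claims.
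\item The lower left child of a block agrees with that block about all pixels
covered by the child's claim.
\item If a block is in row $1$ of its parent, the bottom row being row $0$, then
$V=\{t\in[-R_k,R_k] : a+t\equiv 0 \bmod P_k\}$.
\end{enumerate}
Rules (i) and (ii) can be written as equalities of side labels, so this is a record
system. Let $\Theta_p$ be given by Lemma \ref{lem:expanding}, and call a tile a tap
if its record has $0\in V$.

To see that $\Theta_p$ tiles the plane, use the grids with a corner at the origin.
Say that row $z$ is in layer $k$ if $z\equiv L_k \bmod L_{k+1}$. Each row is in at
most one layer. Put taps at those $(x,z)$ for which row $z$ is in some layer $k$ and
$x+\lfloor z/L_{k+1}\rfloor\equiv 0\bmod P_k$. Give the level $k$ block at $(x,z)$
the counter $x+\lfloor z/L_{k+1}\rfloor$, and let its claim be the truth. Its bottom
row is in a layer $k'\geq k$ or in no layer, so its claim involves at most one tap.
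The four rules hold, and Lemma \ref{lem:expanding}(b) applies.

Now fix a tiling of the strip, with the records given by Lemma
\ref{lem:expanding}(a). We show by induction on $k$ that the claim of a complete
level $k$ block $B$ is true for each pixel $(y,z)$ of the strip which it covers.
Among the complete level $k$ blocks in the same row as $B$, let $B'$ be one whose
left column $x'$ is nearest to $y$. All the blocks from $B$ to $B'$ cover $(y,z)$,
so by (ii) they agree about it. If $k=k_0$, then $B'$ is the pixel $(y,z)$ itself,
and its claim is true by the definition of a tap. If $k>k_0$, then
$|y-x'|<2L_k=R_{k-1}$. So the lower left child of $B'$ covers $(y,z)$ and agrees
with $B'$ by (iii). Its claim is true by induction.

Let $k$ be the largest level at which the strip has a complete block. Then
$w<2L_{k+1}=R_k$. Take a column of complete level $k$ blocks, with left edge at
$x_0$. Those which are in row $1$ of their parents occur every $L_{k+1}$ rows, and
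by (i) their counters increase by one each time. So the ones with
$a\equiv x_0\bmod P_k$ occur every $P_kL_{k+1}$ rows, and this number is a power of
$p$. By (iv), each of them claims that column $0$ holds the only tap of the strip in
its bottom row. These claims are true.
\end{proof}

\section{Walls and pinwheels}\label{sec:walls}

\subsection{Floorplans}

A \emph{floorplan} gives each cell of $\Z^d$ a \emph{type} in $\{0,1,\dots,d\}$,
subject to one rule:
\begin{itemize}
\item[(F)] if $u$ and $u+e_i$ have different types, then one of them has type $i$.
\end{itemize}
Cells of type $0$ are \emph{room cells}. Cells of type $i\geq1$ are \emph{wall
cells}, and belong to walls normal to $e_i$. The rule says that a room or a wall can
end only by running into a wall which lies across its path. It has the following
consequence.
\begin{itemize}
\item[(F$'$)] If $i\neq j$, and $u$ has a neighbor along $e_i$ and a neighbor along
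$e_j$ which both have type $k\notin\{i,j\}$, then $u$ has type $k$.
\end{itemize}
Indeed, the type of $u$ lies in both $\{k,i\}$ and $\{k,j\}$. Observe also that if
we fill a hyperplane normal to $e_i$ with cells of type $i$, and fill the two sides
from any two floorplans, then we get a floorplan.

\subsection{Arrows}

For $1\leq i<j\leq d$, an \emph{$(i,j)$-slice} is a plane of cells parallel to $e_i$
and $e_j$. We call these directions east and north. In such a slice, call a cell
\emph{horizontal} if it has type $j$, \emph{vertical} if it has type $i$, and
\emph{empty} otherwise. Divide each cell of the slice into a $2\times 2$ array of
\emph{sites}, and put arrows on the sites of the nonempty cells as follows:
$$\text{horizontal: }\ \begin{array}{|cc|}\hline \rightarrow&\rightarrow\\
\leftarrow&\leftarrow\\ \hline\end{array}
\qquad\qquad
\text{vertical: }\ \begin{array}{|cc|}\hline \uparrow&\downarrow\\
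\uparrow&\downarrow\\ \hline\end{array}$$
The sites are the vertices of a square lattice, and each arrow occupies the edge to
the next site in its direction. No two arrows occupy the same edge, since opposite
arrows lie in different rows or columns.

By (F), the east and west neighbors of a horizontal cell are nonempty, and so are
the north and south neighbors of a vertical cell. By inspection, each arrow
therefore leads to a site whose arrow either has the same direction or is turned to
the left. In the first case we call the first site the \emph{straight predecessor}
of the second, and in the second case its \emph{side predecessor}. A site has at
most one predecessor of each kind.

So following the arrows means walking along a wall to its end, turning left onto the
wall found there, and continuing. A cycle of arrows is a simple closed curve with
only left turns, so it is the boundary of a rectangle. We call such a cycle a
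\emph{pinwheel}. This is the familiar obstruction to producing a partition into
rectangles by successive straight cuts; see for example \cite{abp}.

\begin{lemma}\label{lem:persist}
Suppose that in an $(i,j)$-slice an arrow leads from a site of the cell $u$ to a
site of the cell $v$. Let $e=\pm e_k$, where $k\notin\{i,j\}$. If $u+e$ has the same
type as $u$, then $v+e$ has the same type as $v$.
\end{lemma}

\begin{proof}
We may assume $u\neq v$. By symmetry say that $u$ is horizontal, so that $u$ and $v$
are adjacent along $e_i$. If $v+e$ and $v$ have different types, then $v+e$ has type
$k$ by (F). But then $u+e$ and $v+e$ are adjacent along $e_i$ and have types $j$ and
$k$, which violates (F).
\end{proof}

\begin{lemma}\label{lem:prism}
Suppose an $(i,j)$-slice has a pinwheel, and $k\notin\{i,j\}$. Then one of the
following holds.
\begin{enumerate}[label=(\alph*)]
\item Every translate of the pinwheel along $e_k$ is a pinwheel.
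\item Some translate along $e_k$ is a pinwheel which is \emph{capped}: for some
$e=\pm e_k$, every cell $u$ which it meets or encloses has $u+e$ of type $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, there is a translate which is a pinwheel and an $e=\pm e_k$ such that
some cell $u$ on this pinwheel differs in type from $u+e$. By Lemma
\ref{lem:persist}, applied around the cycle, the same is true of every cell $u$ on
it. By (F), all these cells $u+e$ have type $k$. They form the border of a rectangle
of cells. Starting from a corner, (F$'$) shows that the whole rectangle has type
$k$.
\end{proof}

\subsection{Without pinwheels, walls are large}

\begin{lemma}\label{lem:large}
Suppose a floorplan has a wall cell, and no slice has a pinwheel. Then for every $r$
there are a type $j\geq 1$ and a $(d-1)$-dimensional cube of side $r$, normal to
$e_j$, all of whose cells have type $j$.
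\end{lemma}

\begin{proof}
First we show that every path of arrows has arbitrarily long straight stretches.
This is clear if it turns only finitely often. Otherwise let $s_1,s_2,\dots$ be the
lengths of the sides between its successive corners. The path never meets itself,
because there are no cycles. If $s_{n+2}\leq s_n$, then side $n+3$ heads straight
toward side $n$ and must stop short of it, so $s_{n+3}<s_{n+1}$. Repeating this
argument gives $s_{m+2}<s_m$ for all $m>n$, which is impossible. So $s_{n+2}>s_n$
for all $n$.

Now we show by induction on $m\leq d-1$ that there is a box of cells of a single
type $j\geq 1$, which has side $r$ along $m$ of the axes other than $e_j$, and side
$1$ along the rest. For $m=0$, take any wall cell. Given such a box with $m<d-1$,
write it as $u+D$, where $0\in D$ and $D$ lies in the span of the $m$ axes. Choose
$i\neq j$ such that $e_i$ is not among these axes. In the slice through $u$ parallel
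to $e_i$ and $e_j$, follow the arrows from a site of $u$. By repeated use of Lemma
\ref{lem:persist}, for each cell $v$ on this path all cells of $v+D$ have the type
of $v$. A straight stretch through $r$ cells of one type then gives the required box
for $m+1$.
\end{proof}

\subsection{Rejecting a pinwheel that can be seen}

A cap has to check by local rules that a slice has no pinwheel. The check must
remain sound if the cap is later cut down. We use the parity argument behind
Temperley's bijection between trees and matchings \cite{kpw}. A related argument was
used to recognize connected pictures in \cite{reinhardt}.

Label the cells of a plane horizontal, vertical or empty in any way, and draw the
corresponding arrows. Call the vertices, edges and unit squares of the lattice of
sites its \emph{elements}. An element is \emph{used} if it is a site with an arrow
or an edge occupied by an arrow. All other elements are \emph{free}. A \emph{link}
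is a pair consisting of an edge and either one of its ends or one of the two squares
which it borders. A set of links is \emph{odd at} a free element $f$ if it has an
odd number of links joining $f$ to other free elements.

\begin{lemma}\label{lem:parity}
\mbox{}
\begin{enumerate}[label=(\alph*)]
\item If the labels come from a slice of a floorplan with no pinwheel, then some set
of links is odd at every free element.
\item If the arrows contain a rectangular cycle, then no set of links is odd at all
the free elements strictly inside it.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the graph formed by the free elements and the links between them. A
finite component of this graph would be a bounded region cut off by used edges, so
the used edges would contain a cycle. Since each site has at most one outgoing
arrow, this would be a cycle of arrows. So every component is infinite. Given a
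finite set $F$ of free elements, join each of them by a path to an element outside
$F$, and add these paths modulo $2$. The result is odd at every element of $F$. Now
apply compactness.

(b) An $a\times b$ rectangle has $(2a-1)(2b-1)$ elements strictly inside it. The
arrows on its boundary run along the boundary. So the used elements inside come in
pairs, each consisting of a site and the edge which its arrow occupies. Hence the
number of free elements inside is odd. All the boundary elements are used, so these
free elements are linked to no free elements but each other. A finite graph cannot
have an odd number of vertices, all of odd degree.
\end{proof}

\section{The rules for the SFT}\label{sec:rules}

Let $d\geq 3$. We define $X$ by the following rules.

\emph{Rooms and walls:}
\begin{enumerate}[label=(R\arabic*)]
\item The cells have types, which form a floorplan.
\item Each room cell carries a symbol of $A_d$, and the rules of $A_d$ are enforced
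between adjacent room cells. Each cell of type $j\geq 1$ carries a symbol of
$A_{d-1}$. The rules of $A_{d-1}$ are enforced between cells of type $j$ which are
adjacent along an axis other than $e_j$.
\end{enumerate}

For each pair $i<j$, fix a third index $k=k(i,j)$. The remaining rules are imposed
separately for each pair, and refer to $(i,j)$-slices.

\emph{Dealing with pinwheels that never end:}
\begin{enumerate}[label=(R\arabic*),resume]
\item Each site with an arrow carries a tile of $\Theta_p$, where $p=2,3,5$ or $7$
according as the arrow points east, north, west or south. The tile is laid with its
rightward direction along the arrow and its upward direction along $e_k$. It must
match the tile of the straight predecessor, if there is one. It must also match the
tile of the corresponding site in the next slice along $e_k$, if the two cells have
the same type.
\item Each site with an arrow carries a bit. If its tile is not a tap and it has a
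straight predecessor, then the two sites have the same bit. If its tile is a tap and
it has a side predecessor, then the two sites have different bits when its arrow
points east, and the same bit otherwise.
\end{enumerate}

\emph{Dealing with pinwheels that are capped:}
\begin{enumerate}[label=(R\arabic*),resume]
\item For each $e=\pm e_k$, each cell $u$ of type $k$ carries a label horizontal,
vertical or empty, called its \emph{copy} of $u+e$. If $u+e$ has type $i$ or $j$,
then the copy must be correct.
\item For each $e=\pm e_k$, the cells of type $k$ also specify a set of links in
their own slice. Each link is recorded in the cell which contains the southwest
vertex of its larger element. This set must be odd at each element $f$ which is free
for the arrows given by the copies. We impose this only when all the vertices of
$f$, and of the elements linked to $f$, lie in cells of type $k$.
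\end{enumerate}

The alphabet is finite and the rules are local, so $X$ is an SFT. It is nonempty,
since we may fill $\Z^d$ with room cells carrying a point of $A_d$.

\begin{prop}\label{prop:nopin}
No slice of a point of $X$ has a pinwheel.
\end{prop}

\begin{proof}
Suppose an $(i,j)$-slice has a pinwheel, and apply Lemma \ref{lem:prism} with
$k=k(i,j)$.

If some translate is capped, then by (R5) the copies in the cap contain a
rectangular cycle of arrows. The whole closed rectangle lies in cells of type $k$,
so (R6) is imposed at every free element strictly inside it. This contradicts Lemma
\ref{lem:parity}(b).

So the pinwheel is repeated in every translate along $e_k$. Divide its sites into
four sides according to the directions of their arrows. Let $q_0,\dots,q_{w-1}$ be
the sites of one side, in order. Then $q_{m-1}$ is the straight predecessor of $q_m$
for $0<m<w$, and the side predecessor of $q_0$ is the last site of the previous
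side. By (R3), the translates of $q_0,\dots,q_{w-1}$ along $e_k$ carry a
$\Theta_p$-tiling of a strip of width $w$. By Proposition \ref{prop:plaid}, there is
a residue class of slices, modulo a power of $p$, in which $q_0$ is the only tap on
this side.

The four sides use four different primes. By the Chinese remainder theorem, some
slice belongs to all four classes. In that slice, (R4) says that the bit is constant
along each side, is unchanged at three of the corners, and changes at the fourth.
This is impossible.
\end{proof}

\begin{prop}\label{prop:glue}
Let $x,y\in X$, let $1\leq\ell\leq d$ and let $c\in\Z$. Some point of $X$ agrees
with $x$ on $\{u : u_\ell<c\}$ and with $y$ on $\{u : u_\ell>c\}$.
\end{prop}

\begin{proof}
Keep the two half-spaces, and give type $\ell$ to every cell of the hyperplane
$H=\{u : u_\ell=c\}$. Then (R1) holds. For (R2), put any point of $A_{d-1}$ on $H$.

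Consider a pair $i<j$ with $\ell\in\{i,j\}$. Each $(i,j)$-slice meets $H$ in a line
of cells, whose sites form two infinite straight lines of arrows. The translates of
such a line of arrows along $e_k$ form a plane in $H$. We tile each of these planes
with the appropriate $\Theta_p$, which satisfies (R3) on $H$.

The side predecessors of sites in $H$ lie outside $H$, so their bits are already
known. At each tap in $H$ which has a side predecessor, write the bit required by
(R4). At each other site of $H$, write the bit of the nearest such tap behind it on
its line, or $0$ if there is none. This satisfies (R4) on $H$.

Now consider a pair $i<j$ with $k(i,j)=\ell$. Let each cell of $H$ hold correct
copies of its two neighbors along $e_\ell$. In each $(i,j)$-slice of $H$, the copies
from either side are the labels of a whole slice of $x$ or of $y$. By Proposition
\ref{prop:nopin} that slice has no pinwheel. So Lemma \ref{lem:parity}(a) provides
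links which satisfy (R6) on $H$.

It remains to check that the cells outside $H$ acquire no new obligations. The
arrows in $H$ run parallel to $H$, so no site outside $H$ has a predecessor in $H$,
and no site in $H$ has a straight predecessor outside $H$. The matching conditions
in (R2), and those along $e_k$ in (R3), never relate a cell of type $\ell$ to its
neighbor along $e_\ell$. If a cell outside $H$ holds a copy of a cell in $H$, then
$k=\ell$, and (R5) asks nothing of that copy. Each instance of (R6) concerns a
connected set of cells of type $k$ in one slice. If this set meets $H$, then
$k=\ell$ and the set is contained in $H$.

So every instance of a rule which we have not already dealt with lies within one of
the two half-spaces. It holds there because it held in $x$ or in $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Proposition \ref{prop:glue}, $X$ is block gluing with gap $1$. Suppose $x\in X$
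has two independent periods. If $x$ has no wall cells, then it carries a point of
$A_d$ with a period, which is impossible.

Otherwise Proposition \ref{prop:nopin} and Lemma \ref{lem:large} give a type $j$ for
which $x$ has arbitrarily large $(d-1)$-dimensional cubes of type $j$, normal to
$e_j$. Some nonzero integer combination $v$ of the two periods has $v_j=0$. By (R2),
these cubes carry patterns which obey the rules of $A_{d-1}$. Each of these patterns
agrees with its own translate by $v$ where the two overlap. By compactness,
$A_{d-1}$ has a point with period $v$, which is again impossible.
\end{proof}

\section{Block gluing with a prescribed entropy}\label{sec:entropy}

In the plane we make no attempt to forbid pinwheels. Instead we make the walls so
thick that they cost more entropy than they can gain. For this to work, a room must
not gain too much from being cut off at its boundary. The case $h=0$ of Theorem
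\ref{thm:2} is trivial, so fix $h>0$ as in its statement.

\subsection{A tileset with small boundary effects}

\begin{lemma}\label{lem:perimeter}
There are a tileset $T'$ and a constant $C$ such that the tilings of the plane by
$T'$ have entropy at least $h$, and every $a\times b$ rectangle has at most
$e^{hab+C(a+b)}$ tilings by $T'$.
\end{lemma}

\begin{proof}
Choose an integer $Q>e^h$ and let $\alpha=h/\log Q$. Then $0<\alpha<1$, and $\alpha$
can also be approximated within $2^{-n}$ in time $2^{o(n)}$. Take $p=2$ in Section
\ref{sec:expanding}. Since $L_k\leq N_k^6$, we can compute in time $N_k^{o(1)}$ an
integer $f_k$ with $|f_k-\alpha L_k^2|\leq 1$.

Let a level $k$ record consist of a position and an integer \emph{count} $c$, with
$0\leq c\leq L_k^2$ and $|c-f_k|\leq 3$. The side labels are constant. Number the
children of a level $k+1$ block by $m=0,\dots,N_k^2-1$. If the block has count $c$,
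we require child $m$ to have count $\lfloor (c+m)/N_k^2\rfloor$. These counts add up
to $c$. If $c$ is within $2$ of $\alpha L_{k+1}^2$, then they are within
$1+2/N_k^2\leq 2$ of $\alpha L_k^2$, so they are permitted. Hence the tileset $T$
given by Lemma \ref{lem:expanding} tiles the plane.

Call a tile \emph{marked} if its count is $1$. The number of marked pixels in a
complete level $k$ block is the count of that block, which is within $4$ of
$\alpha L_k^2$. Obtain $T'$ from $T$ by replacing each marked tile with $Q$ copies
of itself. Then the tilings of the plane have entropy at least $\alpha\log Q=h$.

Now divide a $T$-tiled $a\times b$ rectangle into its maximal complete blocks. A
maximal block of level $k$ has an incomplete parent, so it lies within distance
$L_{k+1}$ of the boundary. Hence there are at most $2(a+b)L_{k+1}/L_k^2$ of them.
Since $L_k\geq N_k^3$ for large $k$, we have
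$$\sum_k \frac{L_{k+1}}{L_k^2}\log N_k=\sum_k\frac{N_k\log N_k}{L_k}<\infty.$$
So there are $O(a+b)$ maximal blocks, and at most $\alpha ab+O(a+b)$ marked pixels.
The division is determined by the top level which occurs and the offset of its grid,
and there are only polynomially many choices for these. By Lemma
\ref{lem:expanding}(c) and the same sum, each division can be filled in
$e^{O(a+b)}$ ways. Multiplying by $Q^{\alpha ab+O(a+b)}$ gives the bound.
\end{proof}

\subsection{Making the walls expensive}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $T'$ and $C$ from Lemma \ref{lem:perimeter}. Let $\lambda=\min(1,h/12)$, and
choose an integer $g\geq 4(C-\log\lambda)/h$. Define a $\Z^2$ SFT $Y$ as follows.
The cells form a floorplan. For $i=1,2$, every maximal run of type $i$ cells along
$e_i$ has length at least $g$. Each room cell carries a tile of $T'$, and the tiles
on adjacent room cells must match.

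Any two half-planes from points of $Y$ can be joined by $g$ lines of wall cells, so
$Y$ is block gluing with gap $g$. Its entropy is at least $h$, since it contains the
tilings of the plane by $T'$.

For the upper bound, consider the patterns on an $n\times n$ square which have
exactly $A$ wall cells. Each pair of adjacent cells of different types marks an end
of a maximal run as above. At most $4n$ of these runs meet the boundary of the
square, and each of the others contains at least $g$ wall cells of the square. So
the number of such pairs is at most
$$s=2A/g+8n.$$

By (F$'$), the connected components of room cells in the square are rectangles.
Their perimeters add up to at most $s+4n$. So for a given floorplan, Lemma
\ref{lem:perimeter} shows that the rooms can be filled in at most
$e^{h(n^2-A)+C(s+2n)}$ ways.

To count the floorplans, fix the bottom row and the left column, and scan the other
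cells row by row. If the west and south neighbors of a cell are both room cells,
then so is the cell, by (F$'$). For each of the at most $2A$ remaining cells, write
$*$ if it has the same type as both of these neighbors, and otherwise write its
type. Pad the result with $*$ to length $2A$. This string determines the floorplan,
and it has at most $s$ symbols other than $*$. So the number of floorplans is at
most
$$3^{2n}\lambda^{-s}(1+3\lambda)^{2A}\leq 3^{2n}\lambda^{-s}e^{hA/2}.$$

Altogether, the logarithm of the number of patterns with $A$ wall cells is at most
$$hn^2-\frac{hA}{2}+(C-\log\lambda)\frac{2A}{g}+O(n)\leq hn^2+O(n),$$
by the choice of $g$. There are only $n^2+1$ values of $A$, so $Y$ has entropy $h$.

For $d>2$, put independent points of $Y$ on all the planes parallel to $e_1$ and
$e_2$. The resulting SFT is block gluing with gap $g$ and has entropy $h$.
\end{proof}

\end{document}
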